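# Veblen functions and iterated jumps, one halting question at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Montalbán proved that the Veblen operator $X\mapsto\varphi(\alpha,X)$ preserves well-orders exactly when the Turing jump can be iterated $\omega^\alpha$ times. We give a short proof of this theorem, in both its computability-theoretic and its reverse-mathematical form. For the hard direction we write down the required descending sequence by one recursion of finite depth, and verify it by ordinary induction. The construction is the same for every linear order $\alpha$. It uses no transfinite recursion or induction, no fundamental sequences and no cut elimination.

## 1. Introduction

For an operator $F$ on linear orders, $\mathsf{WOP}(F)$ says that $F(X)$ is well-ordered whenever $X$ is. The order $\varphi(\alpha,X)$ is the usual notation system for $\varphi_\alpha(X)$. In particular $\varphi(0,X)=\omega^X$ and $\varphi(1,X)=\varepsilon_X$. We prove the following main results of Marcone and Montalbán [MM].

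**Theorem A.** *Let $Z\subseteq\mathbb N$.*

1. *Let $\alpha$ be a $Z$-computable well-order and $X$ a $Z$-computable linear order. If $\varphi(\alpha,X)$ has a $Z$-computable descending sequence, then $Z^{(\omega^\alpha)}$ computes a descending sequence in $X$.*
2. *Let $\alpha$ be a computable well-order. There is a $Z$-computable linear order $X$ such that $\varphi(\alpha,X)$ has a $Z$-computable descending sequence, while the jump of every descending sequence in $X$ computes $Z^{(\omega^\alpha)}$. For $\alpha=0$, one can arrange that every descending sequence itself computes $Z'$.*

**Theorem B.** *The following are provable in $\mathsf{RCA}_0$.*

1. *For every linear order $\alpha$, $\mathsf{WOP}(X\mapsto\varphi(\alpha,X))$ holds if and only if $\omega^\alpha$ is well-ordered and $Z^{(\omega^\alpha)}$ exists for every $Z$.*
2. *$\mathsf{WOP}(X\mapsto\varphi(X,0))$ is equivalent to $\mathsf{ATR}_0$.*

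For fixed computable $\alpha$, the right side of B(1) is the system $\Pi^0_{\omega^\alpha}\text{-}\mathsf{CA}_0$. This is $\mathsf{ACA}_0$ for $\alpha=0$ and $\mathsf{ACA}_0^+$ for $\alpha=1$.

Theorem A(2) is stated as it is proved in [MM, Theorem 6.15]. The announcement in [MM, Theorem 1.8] omits the words "the jump of". Without them the statement is false for every $\alpha>0$, as the appendix shows.

### Previous proofs

The case $\alpha=0$ is due to Girard [G] and Hirst [H]. Theorem B(2) is due to H. Friedman.

The hard direction is the lower bound, which produces jumps from the well-ordering principle. In [MM, §§4–6] it is proved by defining $\omega^\alpha$-jump operations on reals, strings and trees, together with inverses. These are built by effective transfinite recursion along fundamental sequences. A further transfinite recursion gives maps from trees to Veblen terms. Their monotonicity is proved by a transfinite induction with a side induction.

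Afshari and Rathjen [AR] proved B(1) for $\alpha=1$, and Rathjen and Weiermann [RW] proved B(2), using deduction chains, $\omega$-models and infinitary cut elimination. Arai [A2] treats derivatives of general normal functions by proof-theoretic means. Pakhomov and Walsh [PW, Corollary 7.3] derive the $\mathsf{ACA}_0^+$ and $\mathsf{ATR}_0$ cases from their analysis of iterated reflection.

### What is new

The contribution is the proof of the lower bound in Section 3. We treat halting questions one at a time, instead of a whole jump at a time. Each question is named by a word and is assigned the Veblen function indexed by its last letter. Inserting one new question at each stage gives a descending sequence by the explicit formula (1). Successor and limit levels need no separate treatment. The verification consists of three short finitary lemmas, so it can be read directly in $\mathsf{RCA}_0$.

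The tree of witnesses for a jump hierarchy is standard. Keeping a spare summand for each unanswered question comes from the case $\alpha=0$ in [H] and [MM, §4]. Veblen ordinals also control finite approximations to jump hierarchies in Arai's termination proofs for epsilon substitution [A1].

The upper bound in Section 4 is a version of the classical Feferman–Schütte well-ordering proof (see [Sch]), arranged so that it needs no effective transfinite recursion. No lemma of [MM] is used.

## 2. Conventions

**Words.** The order $\omega^X$ consists of the finite nonincreasing words over $X$. They are ordered lexicographically, a proper prefix being smaller. The word $x_1\cdots x_n$ stands for $\omega^{x_1}+\dots+\omega^{x_n}$, and words are added like Cantor normal forms. The empty order is written $0$.

**Terms.** The order $\varphi(\alpha,X)$ consists of the normal-form terms built from $0$, constants $c_x$ for $x\in X$, addition, and functions $\varphi_\gamma$ for $\gamma\in\alpha$ [MM, Definition 2.7]. The constant $c_x$ stands for $\varphi_\alpha(x)$; we do not call $0$ a constant. Operations on terms are understood to return normal forms. The order and operations are primitive recursive in $\alpha$ and $X$.

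We use only the following basic rules of the notation system. They hold in $\mathsf{RCA}_0$ for all linear orders $\alpha,X$.

* **(V1)** The maps $x\mapsto c_x$, $\ a\mapsto\varphi_\gamma(a)$ and $b\mapsto a+b$ are strictly increasing. Addition is associative, and the least term $0$ is neutral. We have $a,b\le a+b$ and $a\le\varphi_\gamma(a)$. If $a\le d$, then $d=a+b$ for a unique $b$.
* **(V2)** Let $d$ be a constant or a value of $\varphi_\gamma$. Then $d>0$, and the terms below $d$ are closed under addition. Also $\varphi_\delta(d)=d$, for all $\delta$ in the first case and for $\delta<\gamma$ in the second. Hence the terms below $d$ are closed under these $\varphi_\delta$.
* **(V3)** Passing to suborders of $\alpha$ and $X$ gives a substructure.

It follows that $x_1\cdots x_n\mapsto c_{x_1}+\dots+c_{x_n}$ embeds $\omega^X$ in $\varphi(\alpha,X)$, and that $\gamma\mapsto\varphi_\gamma(0)$ embeds $\alpha$ in $\varphi(\alpha,0)$.

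**Jumps.** For a linear order $\Lambda$, a set $Z$, and $H\subseteq\Lambda\times\mathbb N$, put
$$H_\xi=Z\oplus\{(\eta,e)\in H:\eta<\xi\}.$$
We call $H$ a *jump hierarchy along $\Lambda$ over $Z$* if $\{e:(\xi,e)\in H\}=(H_\xi)'$ for all $\xi\in\Lambda$. Along a well-order it is unique and is written $Z^{(\Lambda)}$. (Putting $Z$ itself in the first column, as in [MM], is an inessential variant.) The system $\mathsf{ATR}_0$ is equivalent to the existence of these hierarchies along all well-orders [Si, Theorem VIII.3.15].

**Trees.** Sets of strings in $\mathbb N^{<\mathbb N}$ carry the Kleene–Brouwer order. Thus $\sigma<\tau$ if $\sigma$ properly extends $\tau$, or is smaller at the first place where they differ. If $f$ is a descending sequence in a tree $T$, then $w(i)=\lim_n f(n)(i)$ defines a path through $T$, and $w\le_T f'$. The path exists in $\mathsf{ACA}_0$ [Si, Lemma V.1.3].

## 3. The lower bound

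**Proposition** ($\mathsf{RCA}_0$)**.** *Let $\alpha$ be a linear order, $\Lambda$ a suborder of $\omega^\alpha$, and $Z$ a set. There are a tree $T$ and a descending sequence in $\varphi(\alpha,T)$, both computable from $\alpha,\Lambda,Z$, with the following property. Every path through $T$, together with $\alpha$ and $\Lambda$, computes a jump hierarchy along $\Lambda$ over $Z$.*

### 3.1 Naming the questions

Add a new letter $*$ below all elements of $\alpha$, and let $\varphi_*$ be the identity function. List the nonincreasing words over this alphabet without repetition, with every word after its proper prefixes. Listing them by their usual codes will do.

Identify each word with its position in the list. Then $\mathbb N$ carries two orders: the usual order $<$ and the lexicographic order $\prec$. The empty word $0$ is least in both. For $r>0$, let $\rho(r)$ be the last letter of $r$.

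**Lemma 1.** *If $r>0$ and $s$ is the $\prec$-least element of $\{p<r:p\succ r\}$, then $\rho(r)<\rho(s)$.*

*Proof.* Write $s=p\gamma$, where $\gamma=\rho(s)$. Then $p<s<r$ and $p\prec s$, so the minimality of $s$ gives $p\prec r\prec p\gamma$. Hence $r$ begins with $p\delta$ for some letter $\delta<\gamma$. Since $r$ is nonincreasing, $\rho(r)\le\delta$. ∎

For $\xi\in\Lambda$ and $e\in\mathbb N$, let $[\xi,e]$ be the word $\xi$ followed by $e+1$ stars. It names the question whether $(\xi,e)$ belongs to the hierarchy. Note that $\eta<\xi$ implies $[\eta,d]\prec[\xi,e]$.

### 3.2 The tree

We view a function $w:\mathbb N\to\mathbb N$ as a guess at halting times, with $0$ meaning "never halts". It describes the set
$$H(w)=\{(\xi,e):w([\xi,e])>0\}.$$

For $r=[\xi,e]$, run machine $e$ on input $e$ with oracle $H(w)_\xi$. This computation consults $w$ only at arguments $p\prec r$. If it halts, let $h(r,w)$ be the least number exceeding both its running time and all arguments consulted. If it does not halt, or if $r$ is not of the form $[\xi,e]$, let $h(r,w)=0$.

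Write $\lfloor t\rfloor_k=t$ if $t\le k$, and $\lfloor t\rfloor_k=0$ otherwise. Put $h_k(r,w)=\lfloor h(r,w)\rfloor_k$. Then:

> **(H)** The value $h_k(r,w)$ is found by a bounded simulation, which reads $w(p)$ only for $p<k$ with $p\prec r$.

Call $w$ *$k$-correct at $p$* if $\lfloor w(p)\rfloor_k=h_k(p,w)$. This implies $j$-correctness at $p$ for all $j\le k$. Therefore
$$T=\{\,w{\restriction}k : w\text{ is $k$-correct at every }p<k\,\}$$
is a tree. By (H), it is computable from $\alpha,\Lambda,Z$.

A path $w$ through $T$ is $k$-correct at $p$ for all large $k$. So $w(p)=h(p,w)$ for every $p$, and $H(w)$ is a jump hierarchy.

### 3.3 The descending sequence

Put $R_k(q)=\{r\le k:r\succ q\}$. We define terms $u_k(q,w)\in\varphi(\alpha,\mathbb N^{<\mathbb N})$ by recursion on $|R_k(q)|$.

If $R_k(q)$ is empty, let $u_k(q,w)=c_{w\restriction k}$.

Otherwise let $r$ be the $\prec$-least element of $R_k(q)$. Let $t=h_k(r,w)$, and let $v$ be $w$ with its value at $r$ replaced by $t$. Set

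$$
u_k(q,w)=
\begin{cases}
\varphi_{\rho(r)}\big(u_r(r,v)+u_k(r,v)\big)&\text{if }t=0,\\[2pt]
\varphi_{\rho(r)}\big(u_k(r,v)\big)&\text{if }t>0.
\end{cases}
\tag{1}
$$

The recursion is legitimate because $R_r(r)\subseteq R_k(r)\subsetneq R_k(q)$. An immediate induction using (H) gives:

> **(U)** The term $u_k(q,w)$ depends only on $k$, $R_k(q)$ and $w{\restriction}k$.

Informally, stage $k$ goes through the questions $r\le k$ in $\prec$-order and answers each with time bound $k$. While $r$ has not halted, we keep the extra summand $u_r(r,v)$. By (U), this summand does not depend on the answer to $r$. Dropping it will therefore pay for every change that a new answer causes.

**Lemma 2.** *For all $k,q,w$ we have $u_{k+1}(q,w)<u_k(q,w)$.*

*Proof.* We use induction on $|R_{k+1}(q)|$. If this set is empty, the claim is $c_{w\restriction(k+1)}<c_{w\restriction k}$, which holds in the Kleene–Brouwer order.

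Otherwise let $r,t,v$ be as in the definition of $u_{k+1}(q,w)$, and put $a_j=u_j(r,v)$. For $j\le k$ we have $R_{j+1}(r)\subsetneq R_{k+1}(q)$, so the induction hypothesis gives
$$a_0>a_1>\dots>a_{k+1}.$$
By (1), $u_{k+1}(q,w)$ equals $\varphi_{\rho(r)}(a_r+a_{k+1})$ if $t=0$, and $\varphi_{\rho(r)}(a_{k+1})$ if $t>0$. If $r\le k$, then $r$ is also $\prec$-least in $R_k(q)$.

*Case 1: $r\le k$ and $t\le k$ (nothing happens at $r$).* Then $h_k(r,w)=t$. So $u_k(q,w)$ is given by the same expression, with the larger term $a_k$ in place of $a_{k+1}$.

*Case 2: $r\le k$ and $t=k+1$ ($r$ halts).* Then $h_k(r,w)=0$. By (U), the extra summand in the definition of $u_k(q,w)$ is $a_r$. Hence
$$u_k(q,w)\ge\varphi_{\rho(r)}(a_r)>\varphi_{\rho(r)}(a_{k+1})=u_{k+1}(q,w).$$

*Case 3: $r=k+1$ ($r$ is new).* Then $R_k(q)=R_k(r)$, so $u_k(q,w)=a_k$ by (U). Either $a_k$ is a constant, or it is a value of $\varphi_{\rho(s)}$, where $s$ is $\prec$-least in $R_k(r)$. In the latter case Lemma 1 gives $\rho(s)>\rho(r)$, and in particular $\rho(s)\ne *$. In both cases, by (V2), the terms below $a_k$ are closed under addition and $\varphi_{\rho(r)}$. The term $u_{k+1}(q,w)$ is built by these operations from $a_r=a_{k+1}<a_k$. So it is below $a_k$. ∎

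**Lemma 3.** *If $w$ is $k$-correct at every $p<k$ with $p\preceq q$, then $u_k(q,w)\in\varphi(\alpha,T)$.*

*Proof.* We use induction on $|R_k(q)|$. If the set is empty, then $w{\restriction}k\in T$.

Otherwise take $r,t,v$ as in (1). Every $p<k$ with $p\preceq r$ satisfies $p\preceq q$ or $p=r$. For these $p$, (H) gives $h_k(p,v)=h_k(p,w)$. So $v$ is $k$-correct at all of them, and hence also $r$-correct. The induction hypothesis now applies to both $u_k(r,v)$ and $u_r(r,v)$. ∎

*Proof of the Proposition.* The zero function $\mathbf 0$ is $k$-correct at the empty word for every $k$. By Lemmas 2 and 3,
$$u_0(0,\mathbf 0)>u_1(0,\mathbf 0)>u_2(0,\mathbf 0)>\cdots$$
is a descending sequence in $\varphi(\alpha,T)$.

To read this in $\mathsf{RCA}_0$, note that $T$ and $u$ are defined from the bounded simulations $h_k$ alone. The lemmas are needed only for finitely supported $w$, which are coded by numbers. The recursion (1) unfolds into a binary tree of depth at most $k$, so $u$ is primitive recursive in $\alpha,\Lambda,Z$. All the inductions are on $\Pi^0_1$ statements. ∎

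### 3.4 The refinement for $\alpha=0$

Let $\alpha=0$ and $\Lambda=\omega^0$. Then $h(p,w)=h(p)$ does not depend on $w$. Put
$$X=\{\sigma\in T:\sigma(p)\in\{0,h(p)\}\text{ for all }p<|\sigma|\}.$$
This set is $Z$-computable, because $h(p)=t$ is $Z$-decidable for $t>0$. Starting from $\mathbf 0$, the recursion (1) only writes the value $0$ or $h(p)$ at $p$. So our descending sequence lies in $\varphi(0,X)=\omega^X$.

Suppose $\sigma\in X$ is not an initial segment of $h$, and let $p$ be its first error. Every $\tau\le\sigma$ in $X$ has $\tau(i)=0<h(i)$ for some $i\le p$. Since $\tau\in T$, this forces $|\tau|<\max_{i\le p}h(i)$. Thus only finitely many elements of $X$ lie below $\sigma$.

Every descending sequence in $X$ therefore consists of longer and longer initial segments of $h$, and so computes $Z'$. The argument works in $\mathsf{RCA}_0$, where each finite restriction of $h$ exists by $\Sigma^0_1$ induction. This recovers the Girard–Hirst implication
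$$\mathsf{WOP}(X\mapsto\omega^X)\ \Longrightarrow\ \mathsf{ACA}_0.\tag{2}$$

*Proof of Theorem A(2).* Apply the Proposition with $\Lambda=\omega^\alpha$ and take $X=T$. The jump of a descending sequence in $T$ computes a path, and hence $Z^{(\omega^\alpha)}$. The refinement for $\alpha=0$ was just proved. ∎

## 4. The upper bound

Let $\alpha$ be a well-order and $f$ a descending sequence in $\varphi(\alpha,X)$, with $\alpha,X,f$ all $Z$-computable. Let $H=Z^{(\omega^\alpha)}$. Write $\varphi_\alpha(x)$ for $c_x$.

For $\gamma\le\alpha$, call a set $I$ of terms *$\gamma$-prime* if:

* $I$ has no least element (so $0\notin I$);
* $a+b\in I$ implies $a\in I$ or $b\in I$;
* $\varphi_\delta(a)\in I$ implies $a\in I$, for each $\delta<\gamma$.

**Lemma 4.** *If $I$ is nonempty and $\gamma$-prime, then $\varphi_\gamma^{-1}(I)$ is nonempty and has no least element.*

*Proof.* Given $d\in I$, take a shortest term $b\in I$ with $b<d$. Subterms of $b$ are at most $b$. So $b$ is not $0$, a sum, or a term $\varphi_\delta(a)$ with $\delta<\gamma$. It is therefore a constant or a term $\varphi_\delta(a)$ with $\delta\ge\gamma$. By (V2), it is a value of $\varphi_\gamma$. Since $d$ was arbitrary and $\varphi_\gamma$ is increasing, the lemma follows. ∎

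If a set is c.e. in an oracle $Y\ge_T Z$ and has no least element, then $Y$ computes a descending sequence starting from any of its elements. By Lemma 4, Theorem A(1) thus reduces to finding a nonempty $\alpha$-prime set that is c.e. in $H$.

**The case $\alpha=0$.** Let $I$ consist of the terms $b$ for which there is an $a$ with
$$\forall n\ \ a\le f(n)\qquad\text{and}\qquad\exists n\ \ f(n)<a+b.$$
This set is $\Sigma^0_2$ in $Z$, hence c.e. in $H$. It contains $f(0)$, with witness $a=0$.

Suppose $a$ witnesses $b\in I$, and write $f(n)=a+b'$ with $b'<b$. Then $f(n+1)<a+b'$, so $b'\in I$. Thus $I$ has no least element.

Suppose $a$ witnesses $b+b'\in I$. If some $f(n)<a+b$, then $a$ witnesses $b\in I$. Otherwise $a+b$ witnesses $b'\in I$. So $I$ is $0$-prime.

**The case $\alpha>0$.** For $\xi<\omega^\alpha$, let $B_\xi$ be the set of terms below which there is an $H_\xi$-computable descending sequence. For $\lambda\le\omega^\alpha$, put $I_\lambda=\bigcup_{\xi<\lambda}B_\xi$.

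Both $B_\xi$ and $I_\xi$ are $\Sigma^0_3$ in $H_\xi$. They are therefore computable from $H_{\xi+3}$, uniformly in $\xi<\omega^\alpha$. Hence $I_{\omega^\alpha}$ is c.e. in $H$. It contains $f(0)$.

Clearly $B_\xi$ has no least element. A descending sequence below $a+b$ either drops below $a$, or has the form $(a+b_n)_n$ with $(b_n)_n$ descending below $b$. So every $B_\xi$, and hence every $I_\lambda$, is $0$-prime.

We show by induction on $\gamma<\alpha$ that, for all $\xi$ and $a$,
$$\varphi_\gamma(a)\in B_\xi\ \Longrightarrow\ a\in B_{\xi+\omega^\gamma+3}.\tag{3}$$
Suppose $\varphi_\gamma(a)\in B_\xi$, and put $\lambda=\xi+\omega^\gamma$. If $\eta<\lambda$ and $\delta<\gamma$, then $\eta+\omega^\delta+3<\lambda$. So the induction hypothesis makes $I_\lambda$ a $\gamma$-prime set. The set $\varphi_\gamma^{-1}(I_\lambda)$ contains $a$, is computable from $H_{\lambda+3}$, and has no least element by Lemma 4. Hence $a\in B_{\lambda+3}$, proving (3).

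Since $\xi+\omega^\gamma+3<\omega^\alpha$ in (3), the set $I_{\omega^\alpha}$ is $\alpha$-prime. This proves Theorem A(1). ∎

Given $H$, the whole argument takes place in $\mathsf{ACA}_0$. All the sets used, and statement (3), are arithmetical in $H$. Arithmetical transfinite induction along a well-order is available in $\mathsf{ACA}_0$ [Si, Lemma V.2.1].

## 5. Proof of Theorem B

**(1)** Suppose that $\omega^\alpha$ is well-ordered and all the hierarchies exist. Their first columns give $\mathsf{ACA}_0$. Also $\alpha$ is well-ordered, since it embeds in $\omega^\alpha$. If $f$ descends in $\varphi(\alpha,X)$, Section 4 with $Z=\alpha\oplus X\oplus f$ gives a descending sequence in $X$.

Conversely, assume $\mathsf{WOP}(X\mapsto\varphi(\alpha,X))$. Since $\omega^X$ embeds in $\varphi(\alpha,X)$, we obtain $\mathsf{WOP}(X\mapsto\omega^X)$, and then $\mathsf{ACA}_0$ by (2). Since $\alpha$ embeds in $\varphi(\alpha,0)$, it is well-ordered, and so is $\omega^\alpha$.

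Given $Z$, apply the Proposition with $\Lambda=\omega^\alpha$. As $\varphi(\alpha,T)$ is ill-founded, so is $T$. Hence $T$ has a path, and $Z^{(\omega^\alpha)}$ exists.

**(2)** Assume $\mathsf{ATR}_0$ and let $\alpha$ be a well-order. Part (1) for the empty order shows that $\omega^\alpha$ is well-ordered, so hierarchies along it exist. Part (1) for $\alpha$ now shows that $\varphi(\alpha,0)$ is well-ordered.

Conversely, assume $\mathsf{WOP}(X\mapsto\varphi(X,0))$. Consider the orders $\varphi(\alpha+X,0)$, with $c_x$ interpreted as $\varphi_x(0)$ and with the functions $\varphi_\gamma$ for $\gamma\in\alpha$. They satisfy (V1)–(V3). In particular $\omega^X$ embeds in $\varphi(X,0)$, so (2) gives $\mathsf{ACA}_0$.

The proof of the Proposition used nothing else about terms. It therefore also gives a descending sequence in $\varphi(\alpha+T,0)$. Apply this to a well-order $\alpha$ and a set $Z$, taking $\Lambda\cong\alpha$ to be the set of one-letter words. Then $\alpha+T$ is ill-founded, and hence so is $T$. A path through $T$ gives $Z^{(\alpha)}$. Thus $\mathsf{ATR}_0$ holds. ∎

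## Appendix. The jump in Theorem A(2) is necessary

The following fact is not used above. Limitations of this kind are known; compare [CFT, §4] and [GPV, Theorem 4.16].

**Fact.** *If $X$ is a computable ill-founded linear order and $B\not\le_T\emptyset'$, then some descending sequence in $X$ does not compute $B$.*

*Proof.* Let $I$ be the set of elements that begin an infinite descending sequence. It is upward closed and has no least element. If $I\le_T\emptyset'$, then $\emptyset'$ computes a descending sequence, and we are done. So assume $I\not\le_T\emptyset'$.

We build the sequence by finite extensions, using finite descending sequences in $I$ as conditions. Given a condition $p$ and a Turing functional $\Phi$, it suffices to find one of two things:

* a condition extending $p$ on which $\Phi$ gives a wrong value for $B$;
* an input on which $\Phi$ converges for no condition extending $p$.

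Suppose neither exists. Let $S$ be the set of $x\in X$ such that two finite descending extensions of $p$, with all entries at least $x$, give conflicting values of $\Phi$. Then $S$ is c.e. and disjoint from $I$. Since $I$ is not co-c.e., there is $x\in X\setminus(I\cup S)$. Every condition lies above $x$.

To compute $B(n)$, search for a finite descending extension of $p$, with entries at least $x$, on which $\Phi(n)$ converges. Some condition is such an extension and gives the value $B(n)$. Since $x\notin S$, all such extensions give that value. So $B$ is computable, a contradiction. ∎
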